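\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\title{Sharp Consensus Times for the Asynchronous DeGroot Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the asynchronous DeGroot dynamics, every vertex of a graph adopts the mean opinion of its neighbors at the rings of its own Poisson clock. For bounded i.i.d.\ initial opinions on an $n$-vertex graph of bounded degree, Elboim, Peres and Peretz bounded the expected time to $\eps$-consensus by $(\eps^{-1}\log n)^C$. We determine the worst-case order for all $\eps\le1/2$: it is $\eps^{-4}\log^2(e\eps^2n)$ when $\eps\ge n^{-1/2}$, and $n^2\log(e/(\eps^2n))$ otherwise. On a general graph the bound is multiplied by the square of the ratio of the extreme degrees, and this factor is also optimal.

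The main step is a sub-Gaussian estimate for a single opinion which does not require reversibility. It gives the conjectured $t^{-1/2}$ decay of the second moment of the fragmentation process. The conjectured exponential tail for the largest fragment turns out to be false, even on a tree of maximal degree three.
\end{abstract}

\maketitle

\section{Introduction}

In DeGroot's model of social learning \cite{DeGroot}, agents repeatedly average the opinions of their neighbors. Elboim, Peres and Peretz \cite{EPP} studied the version in which the agents act at independent random times. They discovered that independent initial opinions reach approximate consensus in polylogarithmic time, although the worst initial opinions may need polynomial time. Their upper bound is $(\eps^{-1}\log n)^C$ with an unspecified exponent $C$, while their lower bound, for Gaussian opinions on the cycle, is of order $\eps^{-4}\log^2n$.

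This paper closes the gap. The difficulty is that an update can make the influence of the initial opinions more concentrated, so that the usual measures of dispersion are not monotone. We work instead with exponential moments of the opinions and prove a maximum principle for them.

\subsection{Model and results}

Let $P$ be a stochastic matrix on a finite or countable set $V$. The vertices carry independent Poisson clocks of rate $1$, and a ring at $v$ at time $t$ sets $f_t(v):=\sum_wP_{vw}f_{t-}(w)$. The dynamics on a graph is the case where $P$ is the simple random walk. Graphs and digraphs have no loops or multiple edges. Write
\[
\osc(f):=\max f-\min f,\qquad \tau_\eps:=\min\{t\ge0:\osc(f_t)\le\eps\}.
\]
Note that $\osc(f_t)$ never increases. Our bounds are expressed through
\[
\Psi(\nu,\eps):=\begin{cases}
\eps^{-4}\log^2(e\eps^2\nu),&\eps^2\nu\ge1,\\[1mm]
\nu^2\log\big(e/(\eps^2\nu)\big),&\eps^2\nu\le1,
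\end{cases}
\]
which is increasing in $\nu$.

\begin{assumption}[independent opinions]\label{as:ind}
The initial opinions take values in $[0,1]$, have a common mean $\mu$, and are independent of each other and of the clocks.
\end{assumption}

\begin{thm}\label{thm:main}
Let $G$ be a connected graph with $n\ge3$ vertices, maximal degree $\Delta$ and minimal degree $\delta$. Put $R:=\Delta/\delta$ and $\nu:=\sum_v\deg(v)/\Delta\le n$. Under Assumption~\ref{as:ind}, for all $0<\eps<1$,
\[
\EE[\tau_\eps]\le CR^2\,\Psi(\nu,\eps)\le C'R^2\eps^{-4}\log^2n,
\]
with universal constants $C,C'$. The same holds on a connected Eulerian digraph if $P$ is the lazy simple random walk. It holds for the non-lazy walk too, with constants depending on $K$, if every directed walk with $K$ vertices visits a vertex of out-degree at least two.
\end{thm}

In particular, the bound for regular graphs does not depend on the degree. Some restriction on non-lazy directed walks is necessary (Remark~\ref{rem:cycle}). The next theorem gives matching lower bounds.

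\begin{thm}\label{thm:lower}
Let the initial opinions be i.i.d.\ uniform on $\{0,1\}$. There are universal constants $c,\eps_0,n_0>0$ such that the following hold.
\begin{itemize}
\item[(i)] On the path with $n\ge n_0$ vertices, $\EE[\tau_\eps]\ge c\,\Psi(n,\eps)$ for all $0<\eps\le1/2$.
\item[(ii)] For all integers $\Delta\ge2$ and $k\ge3$ there is a tree of maximal degree $\Delta$, with $\nu$ of order $k$, on which $\EE[\tau_\eps]\ge c\Delta^2\,\Psi(k,\eps)$ for all $k^{-1/2}\le\eps\le\eps_0$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} rests on a local estimate for general networks. Let $H_t:=e^{t(P-I)}$.

\begin{assumption}[decay and branching]\label{as:net}
There are $\rho\ge1$, $T\in(0,\infty]$ and $K\in\mathbb N$ such that
\begin{align}
H_t(x,y)&\le\rho/\sqrt t&&\text{for all $x,y\in V$ and $0<t\le T$},\label{eq:decay}\\
P_{x_0x_1}\cdots P_{x_{K-1}x_K}&\le1/2&&\text{for all $x_0,\dots,x_K\in V$}.\label{eq:branch}
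\end{align}
\end{assumption}

\begin{thm}\label{thm:local}
Under Assumptions~\ref{as:ind} and~\ref{as:net}, there is $c>0$, depending only on $K$, such that for all $o\in V$, $\eps>0$ and $0<t\le T$,
\[
\PP\big(|f_t(o)-\mu|\ge\eps\big)\le2\exp\big(-c\,\eps^2\sqrt t/\rho\big).
\]
\end{thm}

\begin{remark}\label{rem:assumption}
Assumption~1 of \cite{EPP} asks that $P^k_{xy}\le C_0k^{-1/2}$ for $k\le|V|^2$, where $C_0<|V|/2$. It implies Assumption~\ref{as:net} with $K=\lceil4C_0^2\rceil$, $T=|V|^2$ and $\rho=2+2C_0$. Indeed, $\sup_{x,y}P^k_{xy}$ is nonincreasing in $k$, and a Poisson$(t)$ variable is below $t/2$ with probability at most $e^{-t/8}$. Thus Theorem~\ref{thm:local} improves the bound $2\exp(-\eps^2t^\beta)$ of \cite[Lemma~5.4]{EPP} in its full generality. For all finite networks in that class it gives $\PP(\tau_\eps>t)\le2|V|\exp(-c\eps^2\sqrt t)$ for $t\le|V|^2$, with $c=c(C_0)$.
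\end{remark}

Let $X$ be the walk that takes a step according to $P$ whenever the clock at its current position rings. The \emph{fragmentation process} from $o$ is $m_t(v):=\PP_o(X_t=v\mid\text{clocks})$.

\begin{cor}\label{cor:frag}
Under Assumption~\ref{as:net}, for $0<t\le T$ and $\eps>0$,
\[
\EE\sum_vm_t(v)^2\le\frac{C\rho}{\sqrt t},\qquad
\PP\big(\exists v:\ m_t(v)\ge\eps\big)\le4\exp\big(-c\,\eps^2\sqrt t/\rho\big),
\]
where $C,c>0$ depend only on $K$.
\end{cor}

The first bound was known for reversible chains with comparable stationary weights \cite[Proposition~3.6]{EPP}. In general, every exponent below $1/2$ was conjectured \cite[Remark~4.13]{EPP}. For the second quantity, \cite[Conjecture~3.4]{EPP} predicts the bound $e^{-c_\eps t}$ on infinite networks. Claim~\ref{cl:line} shows that $\sqrt t$ is in fact the optimal order, and Claim~\ref{cl:tree} shows that the conjecture fails even on undirected graphs of bounded degree. We do not determine the best rate within this last class.

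\subsection{Related work}

The closest earlier work is \cite{EPP}, from which we take the fragmentation process and the walks with shared clocks. The same authors \cite{EPP2} proved the bound $C\eps^{-4}\log^2n$, and the analogue of Theorem~\ref{thm:local}, for the edge-averaging process; see also Zuo \cite{Zuo}. Their proof uses that $\sum_vm_t(v)^2$ never increases in that model, which is false here. The DeGroot dynamics and the fragmentation process are instances of the smoothing and potlatch processes \cite{LS}, whose convergence rates were studied by Banerjee and Burdzy \cite{BB}. Nonlinear versions with worst-case initial opinions are treated in \cite{ANP,Gan}.

Section~\ref{sec:finite} adapts the methods of Nash \cite{Nash} and Moser \cite{Moser} to a random evolution; see \cite{DSC} for Nash inequalities on finite graphs. Interpolation along a semigroup and the use of a time-dependent exponent, both of which appear in Sections~\ref{sec:moments} and~\ref{sec:iid}, are familiar from the theory of hypercontractivity \cite{Gross,BGL}. The tree in Claim~\ref{cl:tree} is a variant of the constructions of Peres and Sousi \cite{PS} and of Norris, Peres and Zhai \cite{NPZ}.

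\section{Pairs of Walks with Shared Clocks}\label{sec:pairs}

In this section we construct a quadratic form whose decrease under the dynamics controls the gradient of the opinions. Only \eqref{eq:branch} is assumed. From now on, $C,c>0$ denote constants that depend at most on $K$ and may change from line to line.

\subsection{Preliminaries}

All functions on $V$ are bounded. For a measure $p$ we write $p(h):=\sum_vp(v)h(v)$, and we set
\[
\Gamma h(v):=\sum_wP_{vw}\big(h(w)-h(v)\big)^2 .
\]
Recall from \cite[Section~3]{EPP} that
\begin{equation}\label{eq:dual}
f_t(o)=\sum_vm_t(v)f_0(v),
\end{equation}
where $m_t$ is the fragmentation process from $o$ driven by the clocks read backward from time $t$. For infinite $V$ this is the definition of the dynamics.

Let $(X,Y)$ be two walks that use the same clocks and choose their steps independently. They move independently while apart and jump simultaneously while together. Denote the semigroup of this pair by $Q_t$ and its (bounded) generator by $\cL$. If $g_t$ is the dynamics started from a deterministic $g$, then \eqref{eq:dual} gives $\EE g_t=H_tg$ and $\EE g_t(z)^2=\EE_{z,z}[g(X_t)g(Y_t)]$. Hence
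\begin{equation}\label{eq:S}
S_tg(z):=\EE_{z,z}\big(g(X_t)-g(Y_t)\big)^2=2\big(H_t(g^2)(z)-\EE g_t(z)^2\big).
\end{equation}

\begin{lem}\label{lem:local}
For every $h$ and $r\in[1,2]$, we have $P^K\Gamma h\le C\sum_{i=0}^{K-1}P^iS_rh$ pointwise.
\end{lem}

\begin{proof}
Call a step $x\to y$ \emph{forced} if $P_{xy}>1-\frac1{2K}$. At most one forced step leaves each vertex. Since $(1-\frac1{2K})^K\ge\frac12$, condition \eqref{eq:branch} rules out $K$ consecutive forced steps. So the maximal forced path from $x$ is self-avoiding and has at most $K$ vertices, counting $x$. Let $\Gamma^*(x)$ be the maximum of $\Gamma h$ on this path. We first show that
\begin{equation}\label{eq:apart}
\EE_{x,y}\big(h(X_s)-h(Y_s)\big)^2\ge c\,\Gamma^*(x)\qquad\text{for }x\ne y,\ s\in[\tfrac12,2].
\end{equation}
Let $v$ attain the maximum and let $\gamma$ be the forced path from $x$ to $v$. If $y\notin\gamma$, then $X$ can follow $\gamma$ while $Y$ waits at $w:=y$. If $y\in\gamma$, then $Y$ can follow the rest of $\gamma$ while $X$ waits at $w:=x$. In both cases the moving walk reaches $v$ without visiting $w$. With probability at least $c$, exactly these jumps occur by time $s$. For each $v'$, with probability at least $cP_{vv'}$, exactly these jumps and one more, from $v$ to $v'$, occur. The left side of \eqref{eq:apart} is therefore at least
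\[
c\big(h(v)-h(w)\big)^2+c\sum_{v'}P_{vv'}\big(h(v')-h(w)\big)^2\ge\frac c2\,\Gamma h(v).
\]

Now start both walks at $z$ and consider the event that their first jump occurs by time $1/2$. By \eqref{eq:apart},
\[
S_rh(z)\ge c\sum_xP_{zx}(1-P_{zx})\Gamma^*(x)\ge\frac c{2K}\sum_{x:\ z\to x\text{ not forced}}P_{zx}\Gamma^*(x).
\]
Every path of $K$ steps has a last unforced step $z\to x$, and the value of $\Gamma h$ at its endpoint is at most $\Gamma^*(x)$. Summing over the position of this step proves the lemma.
\end{proof}

\subsection{A dissipative quadratic form}

Fix a root $o$ and let $p_u:=H_u(o,\cdot)$. Let $\hat p_u$ be the copy of $p_u$ on the diagonal of $V^2$, and define
\[
\pi_u:=e^{-u}\hat p_0Q_u+\int_0^ue^{-r}\hat p_{u-r}Q_r\,dr .
\]
This is the law at time $u$ of the pair started at $(o,o)$, if $Y$ is reset to the position of $X$ at rate $1$. It is symmetric, its marginals equal $p_u$, and
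\begin{equation}\label{eq:forward}
\partial_u\pi_u=\pi_u\cL-\pi_u+\hat p_u .
\end{equation}
Put
\[
Z_u(h):=\sum_{x,y}\pi_u(x,y)h(x)h(y),\qquad
\cD_u(h):=\frac12\sum_{x,y}\pi_u(x,y)\big(h(x)-h(y)\big)^2 .
\]
Two walks started together are i.i.d.\ given the clocks, so $\pi_u$ is a mixture of laws of i.i.d.\ pairs. By Jensen's inequality,
\begin{equation}\label{eq:sandwich}
p_u(h)^2\le Z_u(h)=p_u(h^2)-\cD_u(h)\le p_u(h^2).
\end{equation}

Let $h^v$ be $h$ with the value at $v$ replaced by $Ph(v)$. For a functional $U_u(h)$ define
\[
\cG U_u(h):=\sum_v\big[U_u(h^v)-U_u(h)\big]-\partial_uU_u(h).
\]
This is the drift of $U_{t-s}(g_s)$ when $g_s$ follows the dynamics. Checking the cases $x\neq y$ and $x=y$ gives $\sum_v[h^v(x)h^v(y)-h(x)h(y)]=\cL(h\otimes h)(x,y)$. Together with \eqref{eq:forward}, this yields
\begin{equation}\label{eq:drift}
\cG Z_u(h)=-\cD_u(h).
\end{equation}
We apply $\cG$ only to powers of $Z_u$. Their jumps are summable over $v$, uniformly for bounded $h$, so Dynkin's formula is valid for infinite $V$ as well.

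\begin{lem}\label{lem:coercive}
For $u\ge4K$ there is a measure $\zeta_u$ on $V$ of mass at most $4e^{-u/8}$ such that
\[
p_u(\Gamma h)\le C\cD_u(h)+\zeta_u(h^2)\qquad\text{for all }h\ge0 .
\]
\end{lem}

\begin{proof}
Write $p_u=\sum_kw_u(k)P^k(o,\cdot)$ with $w_u(k):=e^{-u}u^k/k!$. Let $p'$ be the part of this sum with $u/2\le k\le2u$, and let $p''$ be the rest. By the Chernoff bound, $p''$ has mass at most $2e^{-u/8}$. Since $\Gamma h\le h^2+P(h^2)$, the measure $\zeta_u:=p''(I+P)$ satisfies $p''(\Gamma h)\le\zeta_u(h^2)$.

For $u/2\le k\le2u$, $1\le l\le K$ and $r\in[1,2]$,
\[
\frac{w_u(k)}{w_{u-r}(k-l)}\le\Big(1-\frac2u\Big)^{-2u}\Big(\frac u{k-K}\Big)^l\le2^8\,4^K .
\]
Lemma~\ref{lem:local} thus gives $p'(\Gamma h)\le Cp_{u-r}(S_rh)$ for all $r\in[1,2]$. Finally, the definition of $\pi_u$ shows that $2\cD_u(h)\ge\int_1^2e^{-r}p_{u-r}(S_rh)\,dr$.
\end{proof}

\section{Smoothing on Finite Graphs}\label{sec:finite}

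Here $P$ is one of the walks in Theorem~\ref{thm:main}, and the initial opinions are arbitrary. Condition \eqref{eq:branch} holds with $K=2$ for undirected graphs, with $K=1$ for lazy walks, and with the given $K$ in the remaining case. The measure $\omega(v):=\deg(v)/\delta\in[1,R]$ is stationary. Norms and scalar products are taken with respect to $\omega$. Put
\[
W:=\omega(V)=R\nu,\qquad T:=W^2,\qquad\cE(g):=\omega(\Gamma g).
\]

\begin{prop}\label{prop:smooth}
Assumption~\ref{as:net} holds with $\rho=CR$ and this $T$. Moreover, the dynamics $g_t$ started from any $g$ satisfies
\begin{align}
\EE\|g_t\|_\infty&\le Ct^{-1/4}\|g\|_2&&(0<t\le T),\label{eq:ultra}\\
\EE\osc(g_t)&\le Ce^{-ct/T}\osc(g)&&(t\ge0).\label{eq:contract}
\end{align}
\end{prop}

We need a standard Nash inequality, and include the proof to keep track of the degrees.

\begin{lem}\label{lem:nash}
For $g\ge0$ and $0<a\le W$,
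\[
\|g\|_2^2\le10a^2\cE(g)+2\|g\|_1^2/a,\qquad\|g-\min g\|_2^2\le10\,T\cE(g).
\]
\end{lem}

\begin{proof}
Ignore the orientations. Every vertex has at least $\delta$ neighbors, and $\cE(h)\ge\frac1{2\delta}\sum(h(x)-h(y))^2$, the sum being over unordered adjacent pairs. Suppose that $h\ge0$ has nonempty support $U\ne V$. Take a shortest path $x_0,\dots,x_\ell$ from a maximizer of $h$ to $V\setminus U$. The neighborhoods of the vertices $x_{3i}$ with $3i\le\ell-2$ are disjoint and contained in $U$, so $\delta\ell\le\delta+3|U|$. If $|U|\ge\delta/2$, Cauchy--Schwarz gives $\|h\|_\infty^2\le2\delta\ell\,\cE(h)\le10|U|\cE(h)$. Otherwise $x_0$ has at least $\delta/2$ neighbors outside $U$, and $\|h\|_\infty^2\le4\cE(h)$. In both cases
\[
\|h\|_2^2\le10\,\omega(U)^2\cE(h).
\]
Taking $h=g-\min g$ gives the second inequality. For the first, take $h=(g-b)_+$ with $b=\|g\|_1/a$. Then $\omega(U)<a$, $\cE(h)\le\cE(g)$ and $g^2\le h^2+2bg$.
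\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
By stationarity, \eqref{eq:S} and Lemma~\ref{lem:local},
\begin{equation}\label{eq:L2}
\EE\|g_t\|_2^2\le\|g\|_2^2,\qquad\EE\|g_1\|_2^2\le\|g\|_2^2-c\,\cE(g).
\end{equation}
Let $g\ge0$ and $\|g\|_1=1$. Then $\|g_t\|_1$ is a martingale. For $\lambda\ge1$, the event $\Omega_i$ that $\|g_l\|_1\le\lambda$ for all integers $l\le i$ therefore has probability at least $1-1/\lambda$. Set $y_i:=\lambda^{-2}\EE[\|g_i\|_2^2;\Omega_i]$. This sequence is nonincreasing and $y_0\le1$. As long as $y_i\ge4/W$, \eqref{eq:L2} and Lemma~\ref{lem:nash} with $a=4/y_i$ give $y_{i+1}\le y_i-cy_i^3$, and so $y_{i+1}^{-2}\ge y_i^{-2}+c$. Hence $y_i\le C(i+1)^{-1/2}$ for $i\le T$. Taking $i=\lfloor t\rfloor$ and using \eqref{eq:L2} once more, we get
\[
\PP\big(\|g_t\|_2>zt^{-1/4}\big)\le\lambda^{-1}+C\lambda^2z^{-2}\qquad(z\ge1,\ 0<t\le T).
\]
With $\lambda=z^{2/3}$ the right side is $Cz^{-2/3}$. Thus, for all $g\ge0$,
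\begin{equation}\label{eq:half}
\EE\|g_t\|_2^{1/2}\le Ct^{-1/8}\|g\|_1^{1/2}\qquad(0<t\le T).
\end{equation}
For $q\ge2$ we have $(g_t)^q\le(g^q)_t$. Applying \eqref{eq:half} to $g^q$, and then Jensen's inequality, we obtain $\EE\|g_t\|_{2q}\le(Ct^{-1/8})^{2/q}\|g\|_q$. Use this successively with $q=2^i$ on consecutive time intervals of length $2^{-i}t$, for $i\ge1$. Since $\|g_s\|_\infty$ is nonincreasing and $\|\cdot\|_\infty\le\|\cdot\|_q$,
\[
\EE\|g_t\|_\infty\le\prod_{i\ge1}\big(C2^{i/4}t^{-1/4}\big)^{2^{-i}}\|g\|_2\le Ct^{-1/4}\|g\|_2 .
\]
This proves \eqref{eq:ultra}, as $|g_t|\le|g|_t$.

The argument applies equally to the deterministic flow $H_tg$, which satisfies \eqref{eq:L2} by Jensen's inequality. For that flow, \eqref{eq:half} and \eqref{eq:ultra} combine to $\|H_tg\|_\infty\le Ct^{-1/2}\|g\|_1$. Taking $g=\mathbf 1_{\{y\}}$ gives \eqref{eq:decay} with $\rho=CR$.

Finally, let $\mathcal V(g):=\min_b\|g-b\|_2^2\le W\osc(g)^2$. By \eqref{eq:L2} and Lemma~\ref{lem:nash}, $\EE\mathcal V(g_1)\le(1-c/T)\mathcal V(g)$. By \eqref{eq:ultra}, for every integer $i\ge0$,
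\[
\EE\osc(g_{i+T})\le CW^{-1/2}\,\EE\mathcal V(g_i)^{1/2}\le Ce^{-ci/T}\osc(g).
\]
Monotonicity of the oscillation gives \eqref{eq:contract}.
\end{proof}

\section{Exponential Moments}\label{sec:moments}

We return to a general network satisfying Assumption~\ref{as:net}. In this section $f_0$ is any uniformly bounded random profile independent of the clocks. Fix $\theta\in\mathbb R$ and define, for $j\ge1$,
\[
\Phi(s):=\sup_x\EE e^{\theta f_s(x)},\qquad
A_j(u,s):=\EE\Big[Z_u\big(e^{\theta f_s/(2j)}\big)^j\Big].
\]
The second quantity depends on the root. Informally, it is the exponential moment of the average opinion at time $s$ over $j$ independent pairs sampled from $\pi_u$.

The function $\Phi$ is nonincreasing by Jensen's inequality. It is continuous because a given opinion changes during an interval of length $r$ with probability at most $r$. We also have
\begin{equation}\label{eq:convex}
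A_1(u,s)\le\Phi(s),\qquad j\mapsto\log A_j(u,s)\ \text{ is convex}.
\end{equation}
The first statement follows from \eqref{eq:sandwich}. For the second, $\psi(\lambda):=\log Z_u(e^{\lambda\theta f_s/2})$ is convex, hence so is $j\psi(1/j)$, and H\"older's inequality shows that $\log\EE e^{j\psi(1/j)}$ is convex.

The following two lemmas drive the proof of Theorem~\ref{thm:local}. The first says that if $\Phi$ decreases little, then $A_2$ is close to $\Phi$ for some root. The second says that $A_j(u,t-u)$ is almost increasing in $u$ once $p_u$ is spread over many more than $j$ vertices.

\begin{lem}\label{lem:start}
Let $u\ge4K$ and $s:=t-2u\ge0$. The supremum of $A_2(u,s)$ over all roots is at least
\[
\Phi(t)-C\big(\Phi(s)-\Phi(t)\big)-Ce^{-u/8}\Phi(s).
\]
\end{lem}

\begin{lem}\label{lem:transport}
There is $\kappa\in(0,1)$, depending only on $K$, such that whenever $u_1\le u_2\le t\le T$ and $2\le j\le\kappa\sqrt{u_1}/\rho$, for every root,
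\[
A_j(u_1,t-u_1)\le A_j(u_2,t-u_2)+2e^{-2j}\Phi(t-u_2).
\]
\end{lem}

\subsection{Proof of Lemma~\ref{lem:start}}

Let $F:=e^{\theta f_s/2}$ and $\Sigma:=H_u(F^2)-(H_uF)^2$. For any probability measure $p$, the inequalities of H\"older and Young give
\[
p(F)^2\le p(F^{1/2})^{4/3}p(F^2)^{2/3}\le\tfrac13p(F^{1/2})^4+\tfrac23p(F^2).
\]
By \eqref{eq:sandwich}, the value of $A_2(u,s)$ with root $x$ is therefore at least $\EE[H_u(F^2)(x)-3\Sigma(x)]$. Fix $o$, take $p_\cdot$, $Z_\cdot$, $\cD_\cdot$ and $\zeta_\cdot$ to be rooted at $o$, and average over $x\sim p_u$. The supremum in the lemma is then at least
\begin{equation}\label{eq:avg}
\EE p_{2u}(F^2)-3\,\EE p_u(\Sigma).
\end{equation}

Let $F_r$ be the dynamics started from $F$ and driven by the rings in $(s,s+r]$. Put $\phi:=\EE e^{\theta f_t(o)}$. Jensen's inequality gives $\phi\le\EE F_{2u}(o)^2\le\EE p_{2u}(F^2)\le\Phi(s)$. By \eqref{eq:drift} and \eqref{eq:sandwich},
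\[
\int_0^{2u}\EE\cD_{2u-r}(F_r)\,dr=\EE Z_{2u}(F)-\EE F_{2u}(o)^2\le\Phi(s)-\phi .
\]
Differentiating $H_{u-r}((H_rF)^2)$ in $r$ shows that $\Sigma=\int_0^uH_{u-r}\Gamma(H_rF)\,dr$. Moreover $H_rF=\EE[F_r\mid F]$, and $\cD_{2u-r}$ is convex. Hence Lemma~\ref{lem:coercive} gives
\[
\EE p_u(\Sigma)\le\int_0^u\EE\big[C\cD_{2u-r}(F_r)+\zeta_{2u-r}(F_r^2)\big]dr\le C\big(\Phi(s)-\phi\big)+Ce^{-u/8}\Phi(s).
\]
Insert this and $\EE p_{2u}(F^2)\ge\phi$ into \eqref{eq:avg}, and take the supremum over $o$.\qed

\subsection{Proof of Lemma~\ref{lem:transport}}

We take $\kappa\le\min(1/60,K^{-1/2})$. For $u\in[u_1,u_2]$ we then have $u\ge\max(4K,3600j^2)$ and $\max_vp_u(v)\le\kappa/j$. Fix such a $u$ and drop it from the notation. We claim that if $\kappa$ is small enough, then for every $h>0$, with $F:=h^j$,
\begin{equation}\label{eq:key}
\cG(Z^j)(h)+e^{-2j}\,\cG Z(F)\le jZ(h)^{j-1}\zeta(h^2)+\zeta(F^2).
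\end{equation}

Write $z:=Z(h)$ and $\xi_v:=Z(h^v)-Z(h)$. By \eqref{eq:drift},
\begin{equation}\label{eq:expand}
\cG(Z^j)(h)=-jz^{j-1}\cD(h)+\sum_vr_v,\qquad r_v:=(z+\xi_v)^j-z^j-jz^{j-1}\xi_v .
\end{equation}
If $p(v)=0$ then $r_v=0$. Otherwise put $\Pi_{vy}:=\pi(v,y)/p(v)$ and
\[
d:=Ph(v)-h(v),\qquad M:=\max\{h(v),Ph(v),\Pi h(v)\}.
\]
Then $|d|\le M$, $d^2\le\Gamma h(v)$, and
\[
|\xi_v|=|d|\Big(2\sum_{y\ne v}\pi(v,y)h(y)+\pi(v,v)\big(h(v)+Ph(v)\big)\Big)\le3p(v)|d|M .
\]
Taylor's formula and $p(v)\le\kappa/j$ give
\begin{equation}\label{eq:taylor}
r_v\le\frac{j^2}2\xi_v^2\big(z+|\xi_v|\big)^{j-2}\le5\kappa j\,p(v)\,d^2M^2\Big(z+\frac{3\kappa M^2}j\Big)^{j-2}.
\end{equation}

If $M^2\le20z$, the last bracket is at most $(1+1/j)z$, and so
\[
r_v\le C\kappa\,jz^{j-1}p(v)\Gamma h(v).
\]
If $M^2>20z$, the bracket is at most $M^2/10$. Since $e^2<10$, we get
\[
r_v\le C\kappa\,e^{-2j}p(v)\big(|d|M^{j-1}\big)^2 .
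\]
In this case we bound $r_v$ by the gradient of $F$. Since $|d|\le M$ and $h(v)\le M$,
\[
|d|M^{j-1}\le|d|h(v)^{j-1}+\big(M^j-F(v)\big).
\]
The inequality $|b-a|a^{j-1}\le|b^j-a^j|$ for $a,b\ge0$ bounds the first term by $\Gamma F(v)^{1/2}$. For the second, Jensen's inequality gives $M^j\le\max\{F(v),PF(v),\Pi F(v)\}$. Therefore
\[
\big(|d|M^{j-1}\big)^2\le8\,\Gamma F(v)+2\sum_y\Pi_{vy}\big(F(y)-F(v)\big)^2 .
\]
Summing the two cases over $v$ and applying Lemma~\ref{lem:coercive} to $h$ and to $F$, we find
\[
\sum_vr_v\le C\kappa\Big[jz^{j-1}\big(\cD(h)+\zeta(h^2)\big)+e^{-2j}\big(\cD(F)+\zeta(F^2)\big)\Big].
\]
Choose $\kappa$ so that $C\kappa\le1$. Then \eqref{eq:expand} and $\cG Z(F)=-\cD(F)$ give \eqref{eq:key}.

Now take $h_s:=e^{\theta f_s/(2j)}$ and $F_s:=h_s^j$. By Jensen's inequality, a ring at $v$ changes these functions into functions bounded above by $h^v$ and $F^v$, respectively. Since $Z_u$ is increasing on nonnegative functions, the drift of
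\[
Z_{t-s}(h_s)^j+e^{-2j}Z_{t-s}(F_s)
\]
is at most the right side of \eqref{eq:key}, with $u=t-s$. By Young's inequality and \eqref{eq:sandwich}, $jZ(h)^{j-1}h^2\le(j-1)p(F^2)+F^2$. So the expected drift is at most $4(j+1)e^{-u/8}\Phi(t-u_2)$. Integrating over $s\in[t-u_2,t-u_1]$ gives
\[
A_j(u_1,t-u_1)\le A_j(u_2,t-u_2)+\big(e^{-2j}+32(j+1)e^{-u_1/8}\big)\Phi(t-u_2).
\]
The lemma follows because $u_1\ge3600j^2$.\qed

\section{Independent Initial Opinions}\label{sec:iid}

The upper bounds of the introduction all follow from the next estimate.

\begin{prop}\label{prop:mgf}
Under Assumptions~\ref{as:ind} and~\ref{as:net}, there is $\Lambda$, depending only on $K$, such that for all $o\in V$, $\theta\in\mathbb R$ and $0<t\le T$,
\[
\EE e^{\theta(f_t(o)-\mu)}\le\exp\big(1+\Lambda\rho\theta^2/\sqrt t\big).
\]
\end{prop}

The plan is to look at the first time at which $\log\Phi$ touches the curve $\Lambda\rho\theta^2/\sqrt s$. Shortly before that time $\Phi$ decreases slowly, so $A_2$ is nearly as large as $\Phi$. We then go backward in time by Lemma~\ref{lem:transport}, doubling $j$ by convexity whenever $u$ is multiplied by four. This shows that $A_j$ is still large at time $0$, with $j$ of order $\sqrt t/\rho$, which contradicts Hoeffding's bound.

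\begin{proof}
Subtract $\mu$ from all opinions, so that they are centered and $|f_0|\le1$. We will choose $\eta\le\kappa/2$ small and then $\Lambda$ large. The constants $C$ below depend on neither. Fix $\theta\ne0$ and put $B(s):=\Lambda\rho\theta^2/\sqrt s$. It suffices to prove that $\Phi(t)\le e^{B(t)}$ whenever $t\le T$ and $B(t)\ge1$. For smaller $|\theta|$, Jensen's inequality then gives $\Phi(t)\le e$.

Suppose that this fails. Since $\Phi$ is continuous and $B$ decreases from $+\infty$, there is $t\le T$ such that
\[
\Phi(s)\le e^{B(s)}\ \text{ for }s\le t,\qquad\Phi(t)=e^k,\qquad k:=B(t)\ge1 .
\]
Put $N:=\sqrt t/\rho$, so that $k=\Lambda\theta^2/N$. From $\Phi\le e^{|\theta|}$ we get
\begin{equation}\label{eq:range}
1\le k\le|\theta|\le N/\Lambda .
\end{equation}
In particular $N\ge\Lambda$ is large. Define
\[
j_i:=2^i\lceil N^{1/4}\rceil,\qquad u_i:=\Big(\frac{\rho j_i}\kappa\Big)^2=\frac{t\,j_i^2}{\kappa^2N^2},\qquad s_i:=t-u_0-u_i
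\]
for $0\le i\le I$, where $I$ is determined by $J:=j_I\in(\eta N/2,\eta N]$. All the $s_i$ lie in $[t/2,t]$, and $|B'|\le2k/t$ on this interval.

We have $B(s_0)-k\le CkN^{-3/2}$, which is small by \eqref{eq:range}. Also $u_0\ge\sqrt N$. Lemma~\ref{lem:start} therefore provides a root for which
\begin{equation}\label{eq:root}
\log A_2(u_0,s_0)\ge B(s_0)-CkN^{-3/2}.
\end{equation}
Fix this root. For $0<s\le t$ we have $\log A_1(u,s)\le B(s)$, so \eqref{eq:convex} implies that
\[
\beta(j,u,s):=\frac{B(s)-\log A_j(u,s)}{j-1}\quad\text{is nonincreasing in }j>1 .
\]
Let $\beta_i:=\beta(j_i,u_i,s_i)$. By \eqref{eq:root}, $\beta_0\le CkN^{-3/2}$.

Suppose that $i<I$ and $\beta_i\le1$, so that $A_{j_i}(u_i,s_i)\ge e^{B(s_i)-j_i}$. By \eqref{eq:range},
\[
B(s_{i+1})-B(s_i)\le Ckj_i^2/N^2\le j_i/2 .
\]
Lemma~\ref{lem:transport}, with $t-u_0$ in place of $t$, gives
\[
A_{j_i}(u_{i+1},s_{i+1})\ge A_{j_i}(u_i,s_i)-2e^{B(s_{i+1})-2j_i}\ge\big(1-2e^{-j_i/2}\big)A_{j_i}(u_i,s_i).
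\]
Since $k\ge1$ and $j_i\ge N^{1/4}$, it follows that
\[
\beta_{i+1}\le\beta(j_i,u_{i+1},s_{i+1})\le\beta_i+\frac{Ckj_i^2/N^2+4e^{-j_i/2}}{j_i-1}\le\beta_i+\frac{Ckj_i}{N^2}.
\]
The increments form a geometric sequence. By induction, $\beta_i\le Ck(N^{-3/2}+JN^{-2})$ for all $i\le I$. The induction never stops, because this bound is at most $1$ by \eqref{eq:range}. For $\eta$ small and $\Lambda$ large we conclude that
\begin{equation}\label{eq:large}
\log A_J(u_I,s_I)\ge k-Ck\big(N^{-1/2}+\eta^2\big)\ge3k/4 .
\end{equation}

Let $t':=t-u_0$ and $p:=p_{t'}$. Then $\max_vp(v)\le2/N\le1/J$, and $|\theta|\le J$ by \eqref{eq:range}. We use \eqref{eq:sandwich}, the inequality $e^x\le1+x+x^2$ for $|x|\le1$, and Hoeffding's lemma to get
\[
A_J(t',0)\le\EE\big[p(e^{\theta f_0/J})^J\big]\le\EE\exp\Big(\theta p(f_0)+\frac{\theta^2}J\Big)\le\exp\Big(\frac{2\theta^2}J\Big)\le\exp\Big(\frac{4k}{\eta\Lambda}\Big)\le e^{k/4}.
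\]
One more application of Lemma~\ref{lem:transport}, with $\Phi(0)\le e^{|\theta|}\le e^J$, gives $A_J(u_I,s_I)\le e^{k/4}+2e^{-J}$. As $k\ge1$ and $J\ge2$, this contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $y:=\eps^2\sqrt t/(4\Lambda\rho)$. By Proposition~\ref{prop:mgf} and Markov's inequality, the probability is at most $\min(1,2e^{1-y})\le2e^{-y/3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frag}]
Take i.i.d.\ opinions uniform on $\{0,1\}$. By \eqref{eq:dual}, $\EE\sum_vm_t(v)^2=4\operatorname{Var}f_t(o)$. If $m_t(v)\ge\eps$, then flipping $f_0(v)$ changes $f_t(o)$ by at least $\eps$, so $|f_t(o)-\frac12|\ge\eps/2$ with probability at least $1/2$ given the clocks. Both bounds now follow from Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:smooth}, we may use Proposition~\ref{prop:mgf} with $\rho=CR$ and $T=(R\nu)^2$. For $0<t\le T$, apply \eqref{eq:ultra} to $g=e^{\theta(f_t-\mu)}$ on the time interval $[t,2t]$. By Jensen's inequality,
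\[
\EE\max_ve^{\theta(f_{2t}(v)-\mu)}\le Ct^{-1/4}\big(\EE\|g\|_2^2\big)^{1/2}\le C(T/t)^{1/4}\exp\big(CR\theta^2/\sqrt t\big).
\]
Optimizing over $\theta$ of either sign gives, for all $\lambda>0$,
\begin{equation}\label{eq:osctail}
\PP\big(\osc(f_{2t})>\lambda\big)\le C(T/t)^{1/4}\exp\big(-c\lambda^2\sqrt t/R\big).
\end{equation}
Put $x:=\eps^2\nu$. The substitution $z=\eps^2\sqrt t/R$ yields
\[
\EE\min(\tau_\eps,2T)\le4R^2\eps^{-4}\int_0^x\min\big(1,C\sqrt{x/z}\,e^{-cz}\big)\,z\,dz .
\]
This is at most $CR^2\eps^{-4}\log^2(ex)$ if $x\ge1$, and at most $2T$ if $x\le1$.

By \eqref{eq:contract} and Markov's inequality, the expected consensus time from a profile $g$ with $\osc(g)>\eps$ is at most $CT(1+\log(\osc(g)/\eps))$. Apply this to $g=f_{2T}$ and use \eqref{eq:osctail} with $t=T$:
\[
\EE(\tau_\eps-2T)_+\le CT\Big(e^{-cx}+\int_1^\infty e^{-c\lambda^2x}\,\frac{d\lambda}\lambda\Big).
\]
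The right side is at most $CTe^{-cx}$ if $x\ge1$, and at most $CT\log(e/x)$ if $x\le1$. Since $T=R^2\nu^2=R^2\eps^{-4}x^2$, we obtain $\EE[\tau_\eps]\le CR^2\Psi(\nu,\eps)$. The second inequality of the theorem holds because $x\le n$, and $x^2\log(e/x)\le1$ for $x\le1$.
\end{proof}

\section{Tightness of the Results}\label{sec:tight}

In this section the initial opinions are i.i.d.\ uniform on $\{0,1\}$, and the constants $C,c$ are universal.

\subsection{Lower bounds for the consensus time}

The tree below repeats the two-star graph of \cite[Claim~6.5]{EPP}. As in \cite{EPP,EPP2}, the delay is caused by a block of unusually high opinions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $D:=\Delta-1$. Take the path on $\{1,\dots,kD\}$, call the multiples of $D$ \emph{hubs}, and attach $D-1$ leaves to each hub. In the notation of Section~\ref{sec:finite}, $\omega=\deg$, $R=\Delta$ and $kD\le W\le4kD$. For $\Delta=2$ the tree is the path with $k$ vertices.

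Let $\ell\ge1$ be an integer and $q:=\lfloor k/\ell\rfloor$. Suppose that $q_0\le q\le e^\ell$, where $q_0$ is a large constant, and put $t:=(\ell D)^2/16$. We show that
\begin{equation}\label{eq:blocks}
\PP\big(\osc(f_t)>c\sqrt{(\log q)/\ell}\,\big)\ge c .
\end{equation}
Choose disjoint blocks $U_1,\dots,U_q$ of $\ell$ consecutive hubs. Let $\psi_i$ equal $1$ on the interval spanned by $U_i$ and decrease to $0$ with slope $1/(\ell D)$ on both sides, each attached leaf receiving the value of its hub. Then $\omega(U_i)\ge\ell D$, $\|\psi_i\|_1\le C\ell D$ and $\cE(\psi_i)\le4/(\ell D)$. The spectral theorem gives $\|H_t\psi_i-\psi_i\|_2^2\le t\cE(\psi_i)\le\omega(U_i)/4$. By reversibility and Cauchy--Schwarz,
\[
\langle\psi_i,H_t\mathbf 1_{U_i}\rangle\ge\omega(U_i)/2\ge c\|\psi_i\|_1 .
\]

Let $i^*$ index a block with the largest average initial opinion, ties being broken uniformly. Write $\frac12+b$ for the expectation of that average. The standard lower bound on binomial tails gives $b\ge c\sqrt{(\log q)/\ell}$. By symmetry, given $i^*=i$, the mean of $f_0-\frac12$ is $b$ on $U_i$, is $-b/(q-1)$ on the other blocks, and vanishes elsewhere. Since $\EE\min f_t\le\frac12$,
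\[
\EE\osc(f_t)\ge\EE\,\frac{\langle\psi_{i^*},H_t(f_0-\frac12)\rangle}{\|\psi_{i^*}\|_1}\ge b\Big(c-\frac1{q-1}\Big)\ge c\sqrt{\frac{\log q}\ell}.
\]
On the other hand, \eqref{eq:osctail} gives $\PP(\osc(f_t)>\lambda)\le C\sqrt q\,e^{-c\lambda^2\ell}$, so $\EE\osc(f_t)^2\le C(\log q)/\ell$. The Paley--Zygmund inequality proves \eqref{eq:blocks}.

Now put $x:=\eps^2k\ge1$ and $\ell:=\lfloor a\eps^{-2}\log(ex)\rfloor$, where $a$ is a small constant and $\eps_0$ is small in terms of $a$. Then $\sqrt x/(4a)\le q\le2x/a$. Hence $q_0\le q\le e^\ell$ and $(\log q)/\ell\ge\eps^2/(2a)$. By \eqref{eq:blocks}, $\EE[\tau_\eps]\ge ct\ge c\Delta^2\Psi(k,\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
The range $n^{-1/2}\le\eps\le\eps_0$ is the case $\Delta=2$ above.

Suppose that $\eps_0<\eps\le1/2$, and let $\ell:=\lfloor\frac14\log_2n\rfloor$. With probability tending to $1$ there are two intervals of radius $\ell$, with centers $y$ and $z$, on which $f_0\equiv1$ and $f_0\equiv0$, respectively. A walk moves distance $\ell$ by time $t:=\ell^2/100$ with probability at most $1/100$. Given such an $f_0$, the nonnegative variable $1-f_t(y)+f_t(z)$ thus has mean at most $1/50$. Markov's inequality gives $\EE[\tau_\eps]\ge c\log^2n$.

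Suppose finally that $\eps<n^{-1/2}$. Run the dynamics from $g(i)=i$ with the same clocks, and let $a_t(i):=g_t(i+1)-g_t(i)$ for $1\le i<n$. A ring at an interior vertex replaces two adjacent values of $a_t$ by their mean. A ring at an endpoint sets $a_t(1)$ or $a_t(n-1)$ to zero. Let $w$ be the probability vector with $w_i$ proportional to $\min(i-1,n-1-i)^2$. It vanishes at $1$ and $n-1$. Define
\[
L_t:=\sum_{i=2}^{n-2}w_i\log a_t(i)\le0,\qquad L_0=0 .
\]
Concavity of the logarithm and $\log y\le y-1$ give, for $\lambda\in[0,1]$,
\[
\log\frac{a+a'}2\ge\lambda\log\frac a{2\lambda}+(1-\lambda)\log\frac{a'}{2(1-\lambda)}\ge\lambda\log a+(1-\lambda)\log a'-(2\lambda-1)^2,
\]
where terms of weight zero are omitted. So averaging $a_t(i)$ and $a_t(i+1)$ lowers $L_t$ by at most $(w_i-w_{i+1})^2/(w_i+w_{i+1})\le C/n^3$. Therefore $\EE L_t\ge-Ct/n^2$. Since $w_i\le C/n$, with probability at least $1/2$ we have
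\[
g_t(n)-g_t(1)\ge cn\sum_iw_ia_t(i)\ge cne^{L_t}\ge cne^{-Ct/n^2}.
\]

By \eqref{eq:dual}, $f_t(n)-f_t(1)=\sum_v\alpha_vf_0(v)$, where the $\alpha_v$ depend only on the clocks and sum to zero. The same identity holds for $g$. On the last event, Cauchy--Schwarz thus gives $(\sum_v\alpha_v^2)^{1/2}\ge cn^{-1/2}e^{-Ct/n^2}$. Given the clocks, the Paley--Zygmund inequality shows that $|f_t(n)-f_t(1)|\ge\frac14(\sum_v\alpha_v^2)^{1/2}$ with probability at least $3/16$. Hence $\EE[\tau_\eps]\ge cn^2\log(c/(\eps\sqrt n))$. Together with $\EE[\tau_\eps]\ge\EE[\tau_{n^{-1/2}}]\ge cn^2$, this completes the proof.
\end{proof}

\begin{remark}\label{rem:cycle}
Condition \eqref{eq:branch} cannot be dropped. The non-lazy walk on the directed $n$-cycle satisfies \eqref{eq:decay} with $\rho=C$ and $T=n^2$, but every update merely copies an opinion. The backward walks from two antipodal vertices fail to meet by time $cn^2$ with probability at least $1/2$, so $\EE[\tau_{1/2}]\ge cn^2$. For the same reason, the Eulerian case of \cite[Theorem~1.3]{EPP} should be read with the laziness assumed in \cite[Remark~3.2]{EPP}.
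\end{remark}

\subsection{Large fragments}

A vertex collects a large fragment if its clock is silent while most of the mass arrives.

\begin{lem}\label{lem:freeze}
Let $\sigma$ be the hitting time of $v$ by the walk from $o$, and let $0<\eps<1$. If $0\le s\le t$ and $\PP(\sigma\notin[s,t])\le(1-\eps)/2$, then $\PP(m_t(v)\ge\eps)\ge\frac12e^{-(t-s)}$.
\end{lem}

\begin{proof}
The variable $Y:=\PP(\sigma\in[s,t]\mid\text{clocks})$ does not depend on the clock of $v$. By Markov's inequality, $\PP(Y\ge\eps)\ge1/2$. If the clock of $v$ is silent in $[s,t]$, then $m_t(v)\ge Y$.
\end{proof}

Both networks below satisfy Assumption~1 of \cite{EPP}: the first by the usual bound on binomial probabilities, and the second by \cite[Remark~3.2]{EPP}.

\begin{claim}\label{cl:line}
Let $V=\mathbb Z$ and $P_{x,x}=P_{x,x+1}=1/2$. For every $\eps\in(0,1)$ and all large $t$,
\[
\PP\big(\exists v:\ m_t(v)\ge\eps\big)\ge\exp\big(-C_\eps\sqrt t\big).
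\]
\end{claim}

\begin{proof}
The hitting time of $v>0$ from $0$ has mean $2v$ and variance $4v$. Take $v:=\lfloor(t-b\sqrt t)/2\rfloor$ with $b=b(\eps)$ large. By Chebyshev's inequality, Lemma~\ref{lem:freeze} applies with $s=t-2b\sqrt t$.
\end{proof}

\begin{claim}\label{cl:tree}
There is an infinite tree of maximal degree $3$, with a root $o$, such that for every $\eps\in(0,1)$ and arbitrarily large $t$,
\[
\PP\big(\exists v:\ m_t(v)\ge\eps\big)\ge\exp\big(-C_\eps t/\sqrt{\log t}\big).
\]
\end{claim}

\begin{proof}
We build the tree in stages, starting from the single marked vertex $o$. Given a finite tree $G'$ with a marked vertex, choose $M$ large in terms of $G'$ and call the marked vertex $v_M$. Attach a path $v_M,v_{M-1},\dots,v_0$. For $1\le r<M$, join $v_r$ by an edge to the root of a complete binary tree with between $M^3/r^2$ and $3M^3/r^2$ vertices. Mark $v_0$ for the next stage. Later stages do not affect the hitting time $\sigma$ of $v_0$ from $o$.

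Let the $r$-th \emph{piece} be $v_r$ together with its binary tree, and let the $M$-th piece be $G'$. The time $\sigma$ is the sum of the time to reach $v_M$, whose law does not depend on $M$, and the passage times $\sigma_r$ from $v_r$ to $v_{r-1}$. These summands are independent.

On a tree, a walk started at one end of an edge spends expected time $\deg(y)$ at each vertex $y$ on its own (finite) side before crossing that edge. This has two consequences. First, $\EE\sigma_r\le CM^3/r$ for all $r$, and $\EE\sigma_r\ge cM^3/r$ for $r\le M/2$. So $\EE\sigma$ is of order $M^3\log M$. Second, summing a geometric series, the expected time to leave one of the binary trees is at most $C$ times its size. Hence, for $l\ge r$, the expected time to reach $v_{r-1}$ from any vertex of the $l$-th piece is at most $CM^3(1+\log(l/r))$. Writing $\sigma_r^2=2\int_0^{\sigma_r}(\sigma_r-s)\,ds$ and using the Markov property, we get
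\[
\EE\sigma_r^2\le C\sum_{l=r}^M\frac{M^3}{l^2}\cdot M^3\Big(1+\log\frac lr\Big)\le\frac{CM^6}r .
\]
Thus $\operatorname{Var}\sigma\le CM^6\log M$. By Chebyshev's inequality, Lemma~\ref{lem:freeze} applies with $t$ of order $M^3\log M$ and
\[
t-s\le C_\eps M^3\sqrt{\log M}\le C_\eps't/\sqrt{\log t}.\qedhere
\]
\end{proof}

\end{document}
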